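\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{Forced and cancelled poles of topological zeta functions, from matroids to surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which candidate poles of a topological zeta function are actual poles. For a simple matroid the smallest and the largest candidate always survive. The order of the smallest is the maximal size of an independent flat, which turns Sylvester--Gallai theorems into a $\C$-realisability test. Apart from three candidates, any pattern of cancellation can be prescribed in a reduced arrangement. Our main result shows that Veys' criterion for plane curves has no analog one dimension higher: every recursively enumerable set is a projection of the set of exponents at which a candidate pole cancels in a family of isolated surface singularities in $\C^3$.
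\end{abstract}
\maketitle

\section{Introduction}
The topological zeta function $Z_f(s)$ of a polynomial $f$ at the origin was defined by Denef and Loeser \cite{DL} from an embedded resolution. Each divisor of the resolution gives a \emph{candidate pole}, and many of these cancel. Van der Veer \cite{vdV} extended $Z_f$ from hyperplane arrangements to lattices, and Jensen, Kutler and Usatine \cite{JKU} showed that for matroids his function takes the following form.

\begin{defi}
Let $M$ be a loopless matroid on $E$, and let $\overline\chi$ denote the reduced characteristic polynomial. We put
\begin{equation}\label{flags}
Z_M(s)=\sum_{\emptyset=F_0\subsetneq\dots\subsetneq F_k=E}\ \prod_{i=1}^k\frac{\overline\chi_{(M|F_i)/F_{i-1}}(1)}{\rk F_i+|F_i|s},
\end{equation}
the sum being over flags of flats. The candidate poles of $M$ are the numbers $-\rk F/|F|$, where $F$ is a nonempty connected flat.
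\end{defi}
If $M$ is the matroid of the factors of a product $f$ of linear forms, listed with repetition, then $Z_M=Z_f$.

Van der Veer singled out the cancellation of candidate poles as the main open problem about these functions, and asked for properties of $Z_M$ that obstruct realisability over $\C$. The cancellation problem is raised again in \cite[Remark 4.5]{FV}. The proofs of the monodromy conjecture for arrangements \cite{BMT} and of its strong form \cite{DY,Wu} apply to all candidates, so they do not address it. Budur, Saito and Yuzvinsky \cite{BSY} showed that $-3/d$ is a pole for a reduced indecomposable arrangement of degree $d$ in $\C^3$. In an appendix to their paper, Veys gave examples of cancellation that are non-reduced in $\C^3$ and reduced in $\C^5$. For the motivic zeta function and generic multiplicities see \cite{BSZ}.

We first show that two candidates never cancel.
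\begin{thm}\label{forced}
Let $M$ be a nonempty simple matroid and let $c$ be the minimum of $\rk F/|F|$ over the nonempty flats. All poles of $Z_M$ lie in $[-1,-c]$, and both endpoints are poles. The order at $-1$ is the maximal size of an independent flat. The order at $-c$ is the maximal number of terms in a chain of nonempty flats $F$ with $\rk F=c|F|$.
\end{thm}
This gives a realisability test, see Corollary \ref{test}. Between the two endpoints there is almost no constraint.
\begin{thm}\label{pattern}
Let $P\subset C$ be finite sets of rational numbers in $(-1,0)$, with $C\neq\emptyset$. There is a reduced indecomposable central arrangement over $\Q$ such that:
\begin{enumerate}
\item its candidate poles are $-1$, the elements of $C$, and at most two numbers larger than $\max C$;
\item an element of $C$ is a pole if and only if it lies in $P$.
\end{enumerate}
Moreover, there are such arrangements in $\C^4$ with arbitrarily many candidate poles and at most three poles.
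\end{thm}

For plane curves the cancellation problem was solved by Veys \cite{Veys}. On the minimal embedded resolution, the poles are exactly the candidates that come from the strict transform, or from an exceptional curve meeting the other components in at least three points. Consequently, in a family of curves $f_0f_1^{u_1}\cdots f_q^{u_q}$ with fixed support, the cancellation of a given candidate is decided by linear equations in the $u_j$. For surfaces there are results on special classes, such as \cite{BV,LV}. Our main theorem shows that no criterion of this kind exists for all surfaces.

\begin{thm}\label{main}
Let $S\subset\N^k$ be recursively enumerable. There are $q\geq k$ and products $f_0,\dots,f_q$ of rational linear forms in three variables with the following property. For $u\in\N^q$ put
$$f_u=f_0f_1^{u_1}\cdots f_q^{u_q},\qquad d(u)=\deg f_u,\qquad F_u=f_u+g_u,$$
where $g_u$ is a general form of degree $d(u)+1$. Then $F_u$ has an isolated singularity at the origin of $\C^3$, and for $t\in\N^k$ the following are equivalent:
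\begin{enumerate}
\item $t\in S$;
\item there is a $u$ with $(u_1,\dots,u_k)=t$ such that $-3/d(u)$ is not a pole of $Z_{F_u}$;
\item there is a $u$ with $(u_1,\dots,u_k)=t$ such that $-3/d(u)$ is not a pole of $Z_{f_u}$.
\end{enumerate}
In particular, no algorithm decides from $f_0,\dots,f_q$ whether $-3/d(u)$ is a pole of $Z_{F_u}$ for all $u$.
\end{thm}
The number $-3/d(u)$ is the candidate given by the blowup of the origin. Each single $Z_{F_u}$ is computable, so no larger class of sets $S$ could occur, and by Veys' theorem the number of variables is minimal. The residue at $-3/d(u)$ is a sum over a weighted line arrangement. The main step, Proposition \ref{tuning}, shows that this sum can be made equal to any given quadratic polynomial in reciprocals of affine functions. The encoding of Diophantine equations by sums and squares is the usual one from Hilbert's tenth problem \cite{Mat}.

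\subsection{Notation and conventions}
All zeta functions of polynomials are local at the origin, and $\N$ contains $0$. Matroids are loopless. We write $F\lessdot G$ if the flat $G$ covers $F$, and $[z^k]$ for the coefficient of $z^k$ in a power series.

\section{Chains of flats}
We recall a second formula for $Z_M$, due to Ferroni and Vecchi \cite[Section 4]{FV}. For a flat $G$ put
$$Y_G(s)=\sum_{\emptyset=F_0\lessdot\dots\lessdot F_k=G}\ \prod_{i=1}^k\frac{-|F_i\setminus F_{i-1}|\,s}{\rk F_i+|F_i|s}.$$
This depends only on $M|G$, and their formula reads
\begin{equation}\label{chains}
Z_M=\sum_G Y_G.
\end{equation}
So $Y$ is the M\"obius transform of $Z$ studied in \cite{MMS}. Since $Z$ is multiplicative under direct sums \cite{vdV,JKU}, so is the polynomial
$$\mathcal Y_M(z)=\sum_G Y_G\,z^{\rk G}.$$

\begin{lemma}\label{corank}
If $M$ has rank $r$ and $d$ elements, then
$$(r+ds)Z_M=\sum_G(r-\rk G)Y_G=[z^{r-1}]\frac{\mathcal Y_M(z)}{(1-z)^2}.$$
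\end{lemma}
\begin{proof}
By definition $(\rk G+|G|s)Y_G=-s\sum_{F\lessdot G}|G\setminus F|\,Y_F$. The sets $G\setminus F$, for $G$ covering $F$, partition $E\setminus F$. Summing over $G$ therefore gives $\sum_G(\rk G+ds)Y_G=0$. Now use \eqref{chains}.
\end{proof}

The \emph{generic sum in rank $r\geq2$} of simple matroids $M_1,\dots,M_t$, whose ranks add up to more than $r$, is the truncation $M$ of $\bigoplus M_i$ to rank $r$. It is simple. It is connected, since any two elements lie in an independent set of size $r+1$ of the direct sum, which is a circuit of $M$. If the $M_i$ are realisable over $\Q$, then a general linear projection realises $M$ over $\Q$. The proper flats of $M$ are the flats of rank less than $r$ of the direct sum. Hence
\begin{equation}\label{generic}
(r+ds)Z_M=[z^{r-1}]\frac{\prod_i\mathcal Y_{M_i}(z)}{(1-z)^2}.
\end{equation}

\section{Forced poles}
\begin{proof}[Proof of Theorem \ref{forced}]
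We have $c\leq\rk F/|F|\leq1$ for every nonempty flat, so the poles lie in $[-1,-c]$.

Let $r=\rk M$. For a matroid $N$ of positive rank, $(-1)^{\rk N-1}\overline\chi_N(1)$ is Crapo's beta invariant. It is nonnegative, and equal to $1$ if $\rk N=1$. For $s<-1$ all denominators in \eqref{flags} are negative, so every nonzero term has sign $(-1)^{r-k}(-1)^k=(-1)^r$. The order of $Z_M$ at $-1$ is therefore the largest order of a nonzero term.

The denominator belonging to $F$ vanishes at $-1$ if and only if $F$ is independent. Let $\iota$ be the maximal size of an independent flat. A flag contains at most $\iota$ nonempty independent flats. A complete flag through an independent flat of size $\iota$ contains exactly $\iota$ of them, and its term is nonzero. So the order is $\iota$, and $\iota\geq1$ because $M$ is simple.

For $-c<s<0$ the term of every saturated chain in \eqref{chains} is positive. So the order at $-c$ is also the largest order of a term. Since every chain of flats can be refined to a saturated chain starting at $\emptyset$, this is the stated number.
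\end{proof}

Kelly \cite{Kelly} proved that a simple $\C$-realisable matroid of rank at least $4$ has a line with exactly two points. Geelen and Kroeker \cite{GK} proved that it has an independent flat of size $k\geq 2$ if its rank is at least $4^{k-1}$. We obtain:

\begin{cor}\label{test}
Let $M$ be simple and realisable over $\C$. If $\rk M\geq4$, then the pole of $Z_M$ at $-1$ has order at least $2$. If $\rk M\geq4^{k-1}$, it has order at least $k$.
\end{cor}
The test is not vacuous. Finite projective geometries, and finite affine geometries over fields with at least three elements, have no two-point line. Their zeta functions thus have a simple pole at $-1$ in every rank.

\section{Prescribing the poles}
Put $\rho=-s/(1+s)$. For a point we have $\mathcal Y(z)=1+\rho z$. For a line $L$ with $m$ points, Lemma \ref{corank} gives
$$Z_L=\frac{2+m\rho}{2+ms},\qquad \mathcal Y_L(z)=(1-z)\bigl(1+(1+m\rho)z\bigr)+Z_Lz^2.$$

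\begin{lemma}\label{blocks}
Let $n\geq3$ and $\sigma=n/j$. Suppose that $m\sigma>2$ and $t:=j-m\geq n-1$. Let $B^+$ be the generic sum in rank $n$ of $j$ points. Let $B^-$ be the generic sum in rank $n$ of $t$ points and a line with $m$ points. Then $Z_{B^+}$ and $Z_{B^-}$ have simple poles at $-\sigma$, with positive and negative residue respectively.
\end{lemma}
\begin{proof}
Let $R^\pm$ be the value of $(n+js)Z_{B^\pm}$ at $s=-\sigma$. There $\rho=\sigma/(1-\sigma)>0$, so $R^+>0$ by \eqref{generic}.

Put $\delta=m\sigma-2>0$, so that $t\sigma=n-2-\delta$. Put $b_i=\binom ti\rho^i$ and $p_k=b_0+\dots+b_k$. By \eqref{generic},
$$R^-=p_{n-1}+(1+m\rho)p_{n-2}-\frac{2+m\rho}{\delta}\sum_{i\leq n-3}(n-2-i)b_i.$$
Induction on $k$ gives $\sum_{i\leq k}(t\sigma-i)b_i=(k+1)(1-\sigma)b_{k+1}$. So the last sum equals $\delta p_{n-3}+(n-2)(1-\sigma)b_{n-2}$, and
$$R^-=b_{n-1}+(2+m\rho)\,b_{n-2}\Bigl(1-\frac{(n-2)(1-\sigma)}{\delta}\Bigr).$$
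Now $(n-2)(1-\sigma)-\delta=\sigma(t-n+2)$ and $b_{n-1}=b_{n-2}\,\rho\,(t-n+2)/(n-1)$. Therefore
$$R^-=b_{n-2}\,(t-n+2)\Bigl(\frac{\rho}{n-1}-\frac{\sigma(2+m\rho)}{\delta}\Bigr).$$
This is negative, because $\sigma(2+m\rho)/\delta>m\sigma\rho/\delta>\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pattern}]
Choose $m$ with $m\sigma>2$ for all $-\sigma\in C$. Then choose $n\geq 3$ such that, for all $-\sigma\in C$, the number $j=n/\sigma$ is an integer with $j-m\geq n-1$. Lemma \ref{blocks} provides matroids $B^\pm_\sigma$ of rank $n$.

For $-\sigma\in P$ take one copy of $B_\sigma^+$. For $-\sigma\in C\setminus P$ take positive numbers of copies of $B_\sigma^+$ and $B_\sigma^-$ whose residues at $-\sigma$ add up to zero. This is possible since the two residues are rational and of opposite signs. Let $M$ be the generic sum in rank $r=n+1$ of all these blocks and of so many further points that $r/d<2/m$, where $d$ is the number of elements of $M$.

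The connected flats of $M$ are the points, the $m$-point lines, the blocks and the ground set. This proves (1).

Let $-\sigma\in C$. For a block $B$, the coefficients of $\mathcal Y_B(z)$ in degree less than $n$ are polynomials in $\rho$ and $Z_L$, so they are regular at $s=-\sigma$. By \eqref{chains} the coefficient in degree $n$ has the same principal part there as $Z_B$. Formula \eqref{generic} extracts the coefficient of $z^n$. So the principal part of $(r+ds)Z_M$ at $-\sigma$ is the sum of the principal parts of the $Z_B$. Since $r-d\sigma\neq0$, this proves (2).

For the last assertion take $n=3$, $P=\emptyset$ and $C=\{-3/j\mid m+2\leq j<3m/2\}$, with $m$ large.
\end{proof}

\section{Weighted line arrangements}
Let $\{L_e\}$ be an arrangement of distinct lines in $\PP^2$, not all through one point, with weights $a_e$. Put $\rho_e=a_e/(1-a_e)$. For an intersection point $p$, let $a(p)$ and $\rho(p)$ be the sums of the $a_e$ and of the $\rho_e$ over the lines through $p$. Define
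\begin{equation}\label{R}
R(a)=3+2\sum_e\rho_e+\sum_p\Bigl(\frac{2+\rho(p)}{2-a(p)}-1-\rho(p)\Bigr).
\end{equation}
At a double point $L_e\cap L_{e'}$ the summand simplifies to $\rho_e\rho_{e'}$. We call $a$ \emph{nonresonant} if $a_e\neq1$ for all $e$ and $a(p)\neq2$ for all $p$.

Let $f$ be the form of degree $d$ that vanishes to order $m_e\geq1$ along $L_e$ and nowhere else. Lemma \ref{corank} says that $(3+ds)Z_f=R\bigl((-m_es)_e\bigr)$. Hence, if the weights $a_e=3m_e/d$ are nonresonant,
\begin{equation}\label{criterion}
-3/d\text{ is a pole of }Z_f\iff R(a)\neq0.
\end{equation}

For a rational linear form $\ell$ in variables $x$ we write $y_\ell=1/(1+\ell(x))$. In particular $y_0=1$.

\begin{prop}\label{tuning}
Let $Q(x)$ be a polynomial of degree at most two, with rational coefficients, in finitely many $y_\ell$. There are a line arrangement over $\Q$ and affine functions $a_e(x)$ with rational coefficients such that:
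\begin{enumerate}
\item $\sum_e a_e(x)=3$ identically;
\item the weights $a_e(0)$ are positive and nonresonant;
\item $R(a(x))=Q(x)$ identically.
\end{enumerate}
\end{prop}

The difficulty is positivity. The weights are positive with sum $3$, so almost all $\rho_e$ are positive, and the double points contribute products of them that we cannot choose freely. We cancel these with points $p$ at which $2-a(p)$ is very small and of either sign.

\begin{proof}
Introduce one more variable $x_*$. Let $\Lambda$ be a finite set of linear forms, closed under negation, that contains $0$, $x_*$ and the forms occurring in $Q$. Let $W$ be the $\Q$-span of the $y_\ell$ with $\ell\in\Lambda$, and let $W^2$ be the span of the products of two elements of $W$. Then $Q\in W^2$.

We say that a line has \emph{type} $(\ell,\theta)$ if its weight is $1-\theta(1+\ell)$. Such a line has $\rho_e=y_\ell/\theta-1$.

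\smallskip\noindent\textbf{Step 1: the arrangement.}
Put $h=6|\Lambda|^2$, $\varepsilon=1/(2h)$ and $\theta_i=1-i\varepsilon/16$ for $i=1,2,3$. For $k\in\Lambda$, a \emph{$k$-quadruple} consists of four lines of types
$$(k,\theta_1),\quad(k,\theta_3),\quad(-k,\theta_2),\quad(-k,\theta_2).$$
Since $\theta_1+\theta_3=2\theta_2$, its total weight is the constant $\varepsilon/2$. The sum of its $\rho_e$ is $v_k-4$, where
$$v_k=Ay_k+A'y_{-k},\qquad A=\frac1{\theta_1}+\frac1{\theta_3}\ >\ A'=\frac2{\theta_2}>0.$$

Take a line $L_\infty$ of weight $2-\varepsilon$. For each pair $(\ell,k)\in\Lambda^2$ choose six points on $L_\infty$, all $h$ points being distinct. We call them \emph{centres}. Through each centre belonging to $(\ell,k)$ draw eight further lines, which form an $\ell$-quadruple and a $k$-quadruple. Finally add a line $L_*$ of type $(x_*,\theta_*)$, with $\theta_*=\frac12-\varepsilon$. Choose all these lines over $\Q$ and general, so that every intersection point other than a centre is a double point. The total weight is $3-\theta_*x_*$, and $a(p)=2$ at every centre.

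\smallskip\noindent\textbf{Step 2: the numerators.}
At a centre belonging to $(\ell,k)$, the numerator $2+\rho(p)$ in \eqref{R} is
$$N_{\ell,k}=-\frac{\varepsilon}{1-\varepsilon}+v_\ell+v_k-8.$$
We claim that for fixed $\ell$ the $N_{\ell,k}$ span $W$. The $v_k$ span $W$, because $A\neq\pm A'$. So $W$ is spanned by the constants and the differences $N_{\ell,k}-N_{\ell,0}=v_k-v_0$, which vanish at the origin. It remains to see that $N_{\ell,0}$ does not vanish at the origin. Its value there is
$$-\frac{\varepsilon}{1-\varepsilon}+\sum_e\frac{a_e}{1-a_e},$$
where the sum is over eight positive weights adding up to $\varepsilon$. This is negative, which proves the claim. It follows that the products $y_\ell N_{\ell,k}$ span $W^2$.

\smallskip\noindent\textbf{Step 3: perturbing a centre.}
At a centre $p$ belonging to $(\ell,k)$, replace the numbers $\theta_1,\theta_3$ in its $\ell$-quadruple by $\theta,\theta'$, where
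$$\frac1\theta=\frac A2+b,\qquad\frac1{\theta'}=\frac A2-b.$$
The original values correspond to some rational $b=b_0\neq0$. This replacement does not change $\rho(p)$. It gives
$$2-a(p)=\delta_p(1+\ell),\qquad\delta_p=\theta+\theta'-\theta_1-\theta_3.$$
With $D=A^2/4-b_0^2$ one computes
$$\frac1{\delta_p}=\frac{D^2}{A(b^2-b_0^2)}-\frac DA.$$
Substitute $b=b_0(\tau+1)/(\tau-1)$. Then $1/(b^2-b_0^2)=(\tau+\tau^{-1}-2)/(4b_0^2)$, so
$$\frac1{\delta_p}=\mu(\tau+\tau^{-1})+\mu'$$
for fixed rational numbers $\mu>0$ and $\mu'$. As $|\tau|\to\infty$ we have $b\to b_0$ and $\delta_p\to0$.

At the six centres belonging to $(\ell,k)$ use the values
$$\tau=2\tau_1,\ 2\tau_1,\ -\tau_1,\ 2\tau_2,\ 2\tau_2,\ -\tau_2.$$
Their reciprocals add up to zero. Hence
$$\kappa_{\ell,k}:=\sum_p\frac1{\delta_p}=3\mu(\tau_1+\tau_2)+6\mu'.$$
So $\kappa_{\ell,k}$ can be given any rational value, with $\tau_1,\tau_2$ rational and as large in absolute value as we like.

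\smallskip\noindent\textbf{Step 4: matching $Q$.}
For a centre $p$, let $\rho'(p)=\rho(p)-\rho_\infty$ be the sum over its eight lines. The double points contribute to \eqref{R} the amount
$$\sum_{\{p,p'\}}\rho'(p)\rho'(p')+\rho_*\Bigl(\rho_\infty+\sum_p\rho'(p)\Bigr),$$
where the first sum is over pairs of distinct centres. All $\rho'(p)$ lie in $W$ and are unchanged by Step 3. Therefore
$$R=Q_0+\sum_{\ell,k}\kappa_{\ell,k}\,y_\ell N_{\ell,k},$$
where $Q_0\in W^2$ does not depend on the perturbation. By Step 2 there are rational $\kappa_{\ell,k}$ for which the right side is $Q$. By Step 3 we can realise them with an arbitrarily small perturbation. Then $R=Q$ holds identically in $x$ and $x_*$.

\smallskip\noindent\textbf{Step 5: the total weight.}
The total weight is now $3-\theta_*x_*-\sum_p\delta_p(1+\ell_p)$, where $\ell_p$ is the form $\ell$ of the centre $p$. For a small perturbation the coefficient of $x_*$ is nonzero. So we can solve (1) for $x_*$ as an affine function of $x$, and its value at $x=0$ is as small as we like. Since $Q$ does not involve $x_*$, (3) holds after this substitution.

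At $x=0$ each weight is close to one of
$$\varepsilon/16,\quad 2\varepsilon/16,\quad 3\varepsilon/16,\quad \tfrac12+\varepsilon,\quad 2-\varepsilon.$$
So the weights are positive and different from $1$. At a double point $a(p)$ is less than $1$ or close to $5/2$. At a centre $2-a(p)=\delta_p(1+\ell_p)\neq0$. This proves (2).
\end{proof}

\section{Isolated surface singularities}
We now pass from a non-reduced arrangement to an isolated singularity with the same tangent cone. We keep the notation of the previous section.

\begin{prop}\label{isolated}
Let $f$ define a line arrangement with multiplicities $m_e$ and degree $d>3$, and suppose that the weights $3m_e/d$ are nonresonant. Let $g$ be a form of degree $d+1$ defining a smooth curve that meets the lines transversally and avoids their intersection points. Then $f+g$ has an isolated singularity at the origin, and $Z_{f+g}-Z_f$ is regular at $-3/d$.
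\end{prop}
\begin{proof}
Put $\sigma=3/d<1$. Let $B\to\PP^2$ be the blowup of all intersection points, and let $D_i$ be the components of the total transform of the arrangement. Put $(N_i,\nu_i)=(m_e,1)$ for the strict transform of $L_e$. Put $(N_i,\nu_i)=(\sum_{p\in L_e}m_e,\,2)$ for the exceptional curve over $p$. Nonresonance says that $\nu_i-N_i\sigma\neq0$ for all $i$.

Let $X$ be the total space of the pullback of $\mathcal O(-1)$ to $B$. The natural map $\pi:X\to\C^3$ is proper and birational, and $\pi^{-1}(0)=B$. Let $b\in B$ and $I=\{i\mid b\in D_i\}$. There are local coordinates $z_0,z_1,z_2$ at $b$, with $B=\{z_0=0\}$, in which up to units
$$\operatorname{Jac}\pi=z_0^2\prod_{i\in I}z_i^{\nu_i-1},\qquad f\circ\pi=z_0^d\prod_{i\in I}z_i^{N_i},$$
and $(f+g)\circ\pi$ has one of the following forms:
\begin{enumerate}
\item[(a)] $z_0^d$, if $I=\emptyset$;
\item[(b)] $z_0^d\bigl(\prod_{i\in I}z_i^{N_i}+z_0\bigr)$, if $I\neq\emptyset$ and $g(b)\neq0$;
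\item[(c)] $z_0^d\bigl(z_1^{N_1}+z_0z_2\bigr)$, if $I=\{1\}$ and $g(b)=0$. Here $\nu_1=1$.
\end{enumerate}
Away from $B$ these hypersurfaces are smooth and avoid the exceptional locus of $\pi$. So the singularity is isolated.

Computing on a resolution that dominates $X$, we see that $Z_{f+g}$ is the integral over $B$, with respect to the Euler characteristic, of the local zeta function $Z_b$ of $(f+g)\circ\pi$ with volume form $\operatorname{Jac}\pi\,dz$. The same holds for $f$, with local term
$$Z_b^f=\frac1{3+ds}\prod_{i\in I}\frac1{\nu_i+N_is}.$$
It suffices to show that $Z_b-Z_b^f$ is regular at $-\sigma$. In case (a) it is zero.

In cases (b) and (c) the function is a binomial, so it is resolved by a toric modification. Consider the orthant of monomial valuations $v$ in the variables that occur. Let $\lambda(v)$ be the log discrepancy of $v$ over $\C^3$ plus $s$ times the order of the binomial. The wall on which the two monomials have equal order divides the orthant into two chambers, and $\lambda$ is linear on each.

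The toric computation of \cite[Section 5]{DL} applies unchanged to a monomial volume form. It expresses $Z_b$ as the sum of the integrals of $e^{-\lambda}$ over the two chambers, plus a constant times $s/(s+1)$ times the integral over the wall. The integral over a simplicial cone is its multiplicity divided by the product of the values of $\lambda$ on its generators.

Write $e_0,e_1,e_2$ for the coordinate rays. The chambers and the wall are generated by coordinate rays, the vectors $r_i=e_i+N_ie_0$ with $i\in I$, and in case (c) also $r'=e_1+N_1e_2$. We have
$$\lambda(e_0)=3+ds,\qquad\lambda(r_i)=N_i(3+ds)+\nu_i+N_is,\qquad\lambda(r')=1+N_1(1+s).$$
On the other coordinate rays $\lambda$ is a positive constant, and $\lambda(e_2)=1$ in case (c). Of all these values only $\lambda(e_0)$ vanishes at $s=-\sigma$, and $e_0$ lies in only one chamber and not on the wall.

In case (b) that chamber is the unimodular cone generated by $e_0$ and the $r_i$. In case (c) it is the union of the unimodular cone $\langle e_0,e_2,r_1\rangle$ and the cone $\langle e_2,r_1,r'\rangle$. So in both cases $Z_b$ differs from $\lambda(e_0)^{-1}\prod_{i\in I}\lambda(r_i)^{-1}$ by a function that is regular at $-\sigma$. This product has the same principal part as $Z_b^f$.
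\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, $S$ is the projection to the first $k$ coordinates of the set of solutions in natural numbers of a polynomial equation. Introducing further unknowns and using $2tt'=(t+t')^2-t^2-t'^2$, we replace this equation by a system of affine linear equations and equations of the form $v=t^2$.

We modify the system once more. Add an unknown $h$, a positive integer parameter $T$, and the equation $h^2=T$. Replace each equation $v=t^2$ by
$$w^2=Tv,\qquad(w+h)^2=Tv',\qquad v'=v+2t+1,$$
with new unknowns $w$ and $v'$. These equations give $2wh=T(v'-v-1)=2th^2$, so $w=th$ and $v=t^2$. Conversely, a solution of the old system extends to a solution of the new one for every $h\geq1$, with $T=h^2$, $w=th$ and $v'=(t+1)^2$. In this extension all unknowns are affine functions of $h$.

Call the unknowns $u_1,\dots,u_{q-1}$, keeping the original $k$ coordinates first, and put
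$$x=(x_0,\dots,x_{q-1})=\frac1T(1,u_1,\dots,u_{q-1}).$$
Every equation of the new system has the form $\ell(x)=0$ or $\ell(x)^2=\ell'(x)$, with linear forms $\ell,\ell'$. For small $x$ these are equivalent to
$$y_\ell-1=0\qquad\text{and}\qquad y_\ell+y_{-\ell}-2y_{-\ell'}=0$$
respectively. Let $Q$ be the sum of the squares of the left sides, and apply Proposition \ref{tuning} to $Q$.

Choose an integer $K$ so large that, whenever $\sum|x_i|\leq1/K$, the weights $a_e(x)$ are positive and nonresonant and the above equivalences hold. For $u\in\N^q$ set
$$T=K(1+u_1+\dots+u_{q-1})+u_q.$$
Then $\sum|x_i|\leq1/K$. The function $Ta_e(x)$ is affine in $u$. Its constant term and its coefficients are positive rational numbers: the coefficient of $u_q$ is $a_e(0)$, and the others are $K$ times the values of $a_e$ at the standard basis vectors divided by $K$.

Let $\Delta\geq2$ be a common denominator of all these numbers, and put $m_e(u)=\Delta Ta_e(x)$. These are the multiplicities of a family $f_u=f_0f_1^{u_1}\cdots f_q^{u_q}$ of products of rational linear forms. We have $d(u)=3\Delta T>3$ and $3m_e(u)/d(u)=a_e(x)$.

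By \eqref{criterion}, $-3/d(u)$ fails to be a pole of $Z_{f_u}$ exactly when $Q(x)=0$, that is, when $(u_1,\dots,u_{q-1})$ and $T$ solve the new system. In that case $(u_1,\dots,u_k)\in S$. Conversely, let $t\in S$. Extend it to a solution of the old system, and then to one of the new system with $h$ large. The number
$$u_q=h^2-K(1+u_1+\dots+u_{q-1})$$
is then nonnegative, since the subtracted term is affine in $h$. So (1) and (3) are equivalent.

Proposition \ref{isolated} shows that $F_u$ has an isolated singularity and that (2) and (3) are equivalent. For the last assertion, take $S\subset\N$ undecidable and absorb $f_1^t$ into $f_0$. An algorithm as in the statement would then decide whether $t\in S$.
\end{proof}

\section{Remarks and questions}
\subsection{Scope}
The cancellations constructed here concern the topological zeta function. We make no claim that they persist for the motivic or the $p$-adic zeta function. They have no bearing on the truth of the monodromy conjecture, which is a statement about the poles that remain.

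\subsection{The third pole}
Theorem \ref{forced} forces two poles, while the arrangements of Theorem \ref{pattern} may have three poles outside $C$. We have not closed this gap.
\begin{question}
Let $P\subset C\subset[-1,0)\cap\Q$ be finite sets, with $P$ containing $-1$ and $\max C$. Is there a simple matroid whose set of candidate poles is $C$ and whose set of poles is $P$?
\end{question}

\subsection{Small rank}
For a reduced indecomposable arrangement in $\C^3$ no candidate pole cancels, by Theorem \ref{forced} and \cite[Propositions 1.6 and 1.8]{BSY}. So the dimension $4$ in Theorem \ref{pattern} is minimal. The same result shows that the tangent cones in Theorem \ref{main} have to be non-reduced if they are indecomposable arrangements.
\begin{question}
Does Theorem \ref{main} have an analog for surface singularities in $\C^3$ with reduced tangent cone?
\end{question}

\begin{thebibliography}{99}
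\bibitem{BV} B. Bories and W. Veys, \emph{Igusa's $p$-adic local zeta function and the Monodromy Conjecture for non-degenerated surface singularities}, arXiv:1306.6012.
\bibitem{BMT} N. Budur, M. Musta\c{t}\u{a} and Z. Teitler, \emph{The monodromy conjecture for hyperplane arrangements}, Geom. Dedicata 153 (2011), 131--137.
\bibitem{BSY} N. Budur, M. Saito and S. Yuzvinsky, \emph{On the local zeta functions and the $b$-functions of certain hyperplane arrangements}, with an appendix by W. Veys, J. London Math. Soc. 84 (2011), 631--648.
\bibitem{BSZ} N. Budur, Q. Shi and H. Zuo, \emph{Motivic principal value integrals for hyperplane arrangements}, arXiv:2411.01305.
\bibitem{DY} D. Davis and R. Yang, \emph{Multivariate V-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.
\bibitem{DL} J. Denef and F. Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. 5 (1992), 705--720.
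\bibitem{FV} L. Ferroni and L. Vecchi, \emph{A master theorem for topological zeta functions of matroids}, arXiv:2606.05869.
\bibitem{GK} J. Geelen and M. E. Kroeker, \emph{A Sylvester--Gallai-type theorem for complex-representable matroids}, Discrete Comput. Geom. 73 (2025).
\bibitem{JKU} D. Jensen, M. Kutler and J. Usatine, \emph{The motivic zeta functions of a matroid}, J. London Math. Soc. 103 (2021), 604--632.
\bibitem{Kelly} L. M. Kelly, \emph{A resolution of the Sylvester--Gallai problem of J.-P. Serre}, Discrete Comput. Geom. 1 (1986), 101--104.
\bibitem{LV} A. Lemahieu and W. Veys, \emph{Zeta functions and monodromy for surfaces that are general for a toric idealistic cluster}, arXiv:0802.2730.
\bibitem{Mat} Yu. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.
\bibitem{MMS} D. Mengesha, R. Miranda and B. Sun, \emph{Topological zeta functions of matroids: operations and computations}, arXiv:2605.07077.
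\bibitem{vdV} R. van der Veer, \emph{Combinatorial analogs of topological zeta functions}, Discrete Math. 342 (2019), 2680--2693.
\bibitem{Veys} W. Veys, \emph{Determination of the poles of the topological zeta function for curves}, Manuscripta Math. 87 (1995), 435--448.
\bibitem{Wu} L. Wu, \emph{The strong monodromy conjecture for hyperplane arrangements}, arXiv:2605.25335.
\end{thebibliography}
\end{document}
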